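\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{claim}{Claim}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Fill}{Fillvol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\md}{md}

\begin{document}

\title{Gromov's filling inequality by cutting in two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gromov's filling volume inequality for Lipschitz cycles with integer or $\Z_2$-coefficients in $L^\infty$-spaces. An $n$-cycle of volume $v\le1$ can be cut by one hyperplane, and the two halves capped off, without increasing the total value of $v+v^{n/(n-1)}$. A finite induction on a packing number then finishes the proof. No covering lemma, density estimate, deformation theorem or minimizing cycle is used.
\end{abstract}

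\maketitle

\section{Introduction}

Let $L^\infty(\Omega)$ be the space of bounded functions on a set $\Omega$, with the supremum norm. Chains are finite singular Lipschitz chains with coefficients in $\Z$ or in $\Z_2$. The filling volume $\Fill(z)$ of a cycle $z$ is the infimum of the volumes of chains with boundary $z$.

\begin{theorem}[Gromov \cite{Gr}]\label{main}
For every $n\ge1$ there is a constant $C_n$ such that every Lipschitz $n$-cycle $z$ in any space $L^\infty(\Omega)$ satisfies
\[
\Fill(z)\le C_n\Vol(z)^{1+1/n}.
\]
\end{theorem}

\subsection*{Previous proofs}
In $\R^N$ the inequality is due to Federer and Fleming \cite{FF}, with a constant depending on $N$. The difficulty in Theorem~\ref{main} is that the constant may not depend on the ambient dimension. Gromov's proof, which covers all Banach spaces, uses the Federer--Fleming inequality. Wenger extended the theorem to integral currents in metric spaces with cone inequalities \cite{W05}, and Ambrosio and Katz treated currents modulo $p$ \cite{AK}.

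The simplest proof of Theorem~\ref{main} that we know of is Wenger's \cite{W08}. It uses a lower density estimate to define a critical radius at almost every point of the cycle. Vitali's lemma then selects disjoint balls that carry a definite fraction of the volume. The cycle is cut along spheres, the cuts are capped by induction on $n$, and the caps are retracted into the balls. The whole construction is repeated until the remainder is negligible. The same scheme underlies the inequalities for Hausdorff content in \cite{LLNR,AN}. The short arguments of Papasoglu \cite{P} and Nabutovsky \cite{N} bound the Urysohn width and the filling radius, but do not seem to yield filling volume inequalities; see \cite[\S1.3]{AN}.

\subsection*{What is new}
The new contribution is the proof in Section~\ref{proof}. From Gromov and Wenger we keep the induction on $n$: cut where the $n$th root of the volume grows slowly, cap the cut, and eventually take cones. But we make no attempt to find pieces whose diameter is controlled by their own volume. We only cut a cycle of volume $1$ into pieces of bounded diameter, one hyperplane at a time. The number of cuts may be huge. This does no harm, because the sum over all pieces of
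\[
\Phi(v)=v+v^{n/(n-1)}\qquad(v=\text{volume of the piece})
\]
never increases: the convexity of the second term pays for the caps. So the total volume never exceeds $\Phi(1)=2$.

This removes the density estimate, the critical radii, the covering lemma, the retractions and the iteration on a remainder. Since all cuts are flat, the argument stays within \emph{affine chains}, that is, singular chains whose simplices are affine maps (possibly degenerate). It proves the following in every normed space.

\begin{theorem}\label{affine}
For every $n\ge1$ there is a constant $C_n$ such that every affine $n$-cycle $z$ in a convex subset $K$ of a normed space bounds an affine chain in $K$ of volume at most $C_n\Vol(z)^{1+1/n}$.
\end{theorem}

Theorem~\ref{main} follows by one piecewise affine interpolation. This takes the place of the smoothing arguments left to the reader in \cite{W08}.

Two related ideas deserve mention. Charging each cut to its smaller side, so that the costs telescope, is familiar from graph partitioning \cite{S,ENRS}. Dotterrer \cite{D} used hyperplane slices to prove a dimension-free filling inequality for cellular cycles in the cube.

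\section{Conventions and standard facts}\label{facts}

The volume of a chain $\sum m_i\varphi_i$ is $\sum|m_i|\Vol(\varphi_i)$, where $\Vol(\varphi_i)$ is the parametrized volume and $|1|=1$ in $\Z_2$. The usual volumes in normed spaces (Hausdorff, Holmes--Thompson, Gromov's mass$*$) agree up to factors depending only on $n$, so it suffices to treat one of them. We use mass$*$. On an affine $n$-plane this is the largest of the measures $|df_1\wedge\dots\wedge df_n|$, where the $f_i$ are linear functionals of norm at most $1$.

We need three standard facts. For completeness they are proved in Section~\ref{routine}.

\medskip\noindent\textbf{(A) Cones.}
If an affine $n$-cycle $z$ lies within distance $R$ of a point $p$, then the cone over $z$ with vertex $p$ has boundary $z$ and volume at most $R\Vol(z)$.

\medskip\noindent\textbf{(B) Slices.}
Let $z$ be an affine $n$-cycle, $n\ge2$, and let $f$ be an affine function with Lipschitz constant $1$. Let $a(t)$ be the volume of the part of $z$ in $\{f\le t\}$, and let $b(t)=\Vol(z)-a(t)$. Call $t$ \emph{regular} if it is not one of the finitely many values of $f$ at the vertices of $z$. If $t$ is regular, then $a$ is $C^1$ near $t$, and $z$ has a subdivision $z_-+z_+$ with $z_-$ in $\{f\le t\}$ and $z_+$ in $\{f\ge t\}$ such that
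\[
\Vol(z_-)\le a(t),\qquad \Vol(z_+)\le b(t),\qquad \Vol(\partial z_-)\le a'(t).
\]
The cycle $\partial z_-=-\partial z_+$ lies in $\{f=t\}$. The difference $z-(z_-+z_+)$ bounds an affine chain of volume zero in the image of $z$.

\medskip\noindent\textbf{(C) Interpolation.}
For every Lipschitz $n$-cycle $z$ in $L^\infty(\Omega)$ and every $\eta>0$ there is an affine $n$-cycle $z'$ with $\Vol(z')\le\Vol(z)+\eta$ and $\Fill(z-z')\le\eta$.

\section{The proof}\label{proof}

By (C), Theorem~\ref{affine} implies Theorem~\ref{main} with the same constant. We prove Theorem~\ref{affine} by induction on $n$.

An affine $1$-cycle is a graph with weighted edges, and each connected component of this graph is a cycle. Nonzero weights have absolute value at least $1$, so a component of volume $v_j$ has diameter at most $v_j$. Coning each component from one of its vertices gives a filling of volume at most $\sum v_j^2\le(\sum v_j)^2$. So we may take $C_1=1$.

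Now let $n\ge2$. Put $\alpha=1/(n-1)$ and $\Phi(v)=v+v^{1+\alpha}$, and define $L$ by
\begin{equation}\label{L}
C_{n-1}\,(2n/L)^{1+\alpha}=\alpha/12 .
\end{equation}

\begin{claim}
Every affine $n$-cycle $z$ of volume $v\le1$ in a compact convex set $K$ bounds an affine chain in $K$ of volume at most $3L\,\Phi(v)$.
\end{claim}

The Claim gives Theorem~\ref{affine} with $C_n=6L$: rescale the cycle to have volume $1$, and apply the Claim to the convex hull of its vertices. (A cycle of volume zero is filled by a cone.)

\begin{proof}[Proof of the Claim]
Let $N(K)$ be the largest number of points in $K$ with pairwise distances at least $L$. It is finite by compactness, and we use induction on it.

If $\diam K\le3L$, the Claim follows from (A). This includes the case $N(K)=1$. Otherwise, the Hahn--Banach theorem gives points $x,y\in K$ and an affine function $f$ with Lipschitz constant $1$ such that $f(x)=0$ and $f(y)>3L$. Let $a(t)$ and $b(t)=v-a(t)$ be as in (B), and put $m=\min(a,b)$.

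\smallskip\noindent\emph{Cut.}
There is a regular $t\in(L,2L)$ at which
\begin{equation}\label{cut}
a'\le \frac{2n}{L}\,v^{1/n}\,m^{1-1/n}.
\end{equation}
Indeed, if $m$ vanishes at a regular point of $(L,2L)$, then $a$ has an extremum there, so $a'=0$. If not, consider $F=a^{1/n}-b^{1/n}$. It is nondecreasing and $|F|\le v^{1/n}$. So at some regular point of $(L,2L)$,
\[
\frac{2v^{1/n}}{L}\ \ge\ F'\ =\ \frac{a'}n\bigl(a^{1/n-1}+b^{1/n-1}\bigr)\ \ge\ \frac{a'}n\,m^{1/n-1}.
\]

Fix such a $t$. From now on $a,b,m$ denote the values at $t$. Let $z_\pm$ be as in (B), and put $K_-=K\cap\{f\le t\}$ and $K_+=K\cap\{f\ge t\}$. The point $y$ has distance more than $L$ from $K_-$, and $x$ has distance more than $L$ from $K_+$. Hence $N(K_\pm)<N(K)$.

\smallskip\noindent\emph{Cap.}
By Theorem~\ref{affine} in dimension $n-1$, the cycle $\partial z_-$ bounds an affine chain $w$ in the convex set $K\cap\{f=t\}$ whose volume $c$ satisfies
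\begin{equation}\label{cap}
c\le C_{n-1}\,a'(t)^{1+\alpha}\le\frac{\alpha}{12}\,v^\alpha m .
\end{equation}
Here we used (B), \eqref{cut} and \eqref{L}. Thus $z_--w$ is a cycle in $K_-$ of volume at most $a+c$, and $z_++w$ is a cycle in $K_+$ of volume at most $b+c$. Both bounds are at most $v\le1$, because $c\le m$.

\smallskip\noindent\emph{Count.}
We have $m\le v/2$, and $1-2^{-\alpha}\ge\alpha/2$ because $0<\alpha\le1$. So \eqref{cap} gives
\[
\Phi(v)-\Phi(a)-\Phi(b)=a(v^\alpha-a^\alpha)+b(v^\alpha-b^\alpha)
\ge(1-2^{-\alpha})\,v^\alpha m\ge6c .
\]
Since $0\le\Phi'\le3$ on $[0,1]$, it follows that
\[
\Phi(a+c)+\Phi(b+c)\le\Phi(a)+\Phi(b)+6c\le\Phi(v).
\]
By induction on $N$, the cycles $z_--w$ and $z_++w$ have affine fillings in $K_-$ and $K_+$ of total volume at most $3L\,\Phi(v)$. Adding these fillings and the chain of volume zero from (B) gives the required filling of $z$.
\end{proof}

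\section{Proofs of the standard facts}\label{routine}

We first recall the definition of parametrized volume. For a Lipschitz map $\varphi$ from a simplex $\Delta^n\subset\R^n$ to a normed space,
\[
\Vol(\varphi)=\int_{\Delta^n}J(\md\varphi_u)\,du,\qquad
\md\varphi_u(e)=\lim_{h\to0}\frac{\|\varphi(u+he)-\varphi(u)\|}{|h|}.
\]
Here $\md\varphi_u$ is a seminorm for almost every $u$ \cite{K}. For a seminorm $s$, the number $J(s)$ is the maximum of $|\det(\xi_1,\dots,\xi_n)|$ over linear forms with $|\xi_i|\le s$. Clearly $J$ is monotone, and $J(s)\le n!\prod_j s(e_j)$ for the standard basis $(e_j)$. If $A$ is a linear map, then by the Hahn--Banach theorem
\begin{equation}\label{J}
J(\|A\,\cdot\,\|)=\max_{\|f_i\|\le1}\bigl|\det\bigl(f_i(Ae_j)\bigr)\bigr|,
\end{equation}
and this is continuous in $A$.

We also recall that \emph{subdivision costs nothing}. Suppose that the simplices of an $n$-cycle $z$ are subdivided, compatibly along faces, to give a cycle $Sz$. The usual chain homotopy is built face by face, by coning inside the parameter simplices (as in \cite[proof of Proposition~2.21]{H}). It writes $z-Sz$ as the boundary of a combination of simplices $\varphi\circ A$, where $\varphi$ is a simplex of $z$ and $A\colon\Delta^{n+1}\to\Delta^n$ is affine. These simplices have volume zero, lie in the image of $z$, and are affine if $z$ is.

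\begin{proof}[Proof of \textup{(A)}]
The cone replaces each simplex $[x_0,\dots,x_n]$ by $[p,x_0,\dots,x_n]$. Its boundary is $z$ because $\partial z=0$. By \eqref{J},
\[
n!\,\Vol[x_0,\dots,x_n]=\max_{\|f_i\|\le1}\bigl|\det\bigl(f_i(x_j-x_0)\bigr)\bigr|.
\]
Expand the corresponding determinant for the cone along the column $f_i(p-x_0)$. This gives
$(n+1)!\,\Vol[p,x_0,\dots,x_n]\le(n+1)R\cdot n!\,\Vol[x_0,\dots,x_n]$.
\end{proof}

\begin{proof}[Proof of \textup{(B)}]
Write $z=\sum m_i\sigma_i$ and $H=\{f=t\}$. Subdivide $z$ barycentrically, except that the centre $p_\tau$ of each face $\tau$ meeting $H$ is chosen at an interior point of $\tau$ on $H$. This is possible because $H$ contains no vertex. Each new simplex $[p_{\tau_n},\dots,p_{\tau_0}]$ comes from a flag of faces $\tau_0\subset\dots\subset\tau_n$, and lies in the closed half-space containing the vertex $\tau_0$. Sorting the new simplices by half-space gives $z_-$ and $z_+$, of volumes at most $a(t)$ and $b(t)$. The chain of volume zero is the one described above.

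The chain $\partial z_-=-\partial z_+$ lies in both half-spaces, hence in $H$. So only the faces $[p_{\tau_n},\dots,p_{\tau_1}]$ for which the edge $\tau_1$ crosses $H$ survive in it. For nondegenerate $\sigma_i$ these faces tile $\sigma_i\cap H$ once. For degenerate $\sigma_i$ they have volume zero, since then $\dim(\sigma_i\cap H)\le n-2$. Thus
\[
\Vol(\partial z_-)\le\sum|m_i|\Vol_{n-1}(\sigma_i\cap H).
\]
Let $\sigma_i$ be nondegenerate and meet $H$. Choose functionals $f_2,\dots,f_n$ of norm at most $1$ that realize the volume on the plane of $\sigma_i\cap H$. The volume on $\sigma_i$ is then $\lambda_i|df\wedge df_2\wedge\dots\wedge df_n|$ for a constant $\lambda_i\ge1$. By Fubini's theorem, $\Vol(\sigma_i\cap\{f\le s\})$ is $C^1$ in $s$ near $t$, with derivative $\lambda_i\Vol_{n-1}(\sigma_i\cap\{f=s\})$. Summing over $i$ gives $\Vol(\partial z_-)\le a'(t)$.
\end{proof}

\begin{proof}[Proof of \textup{(C)}]
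Let $\Lambda$ be a Lipschitz constant for all simplices of $z$, and let $\varepsilon>0$. Take a finite $\varepsilon$-net in the compact image of $z$. Partition $\Omega$ into finitely many sets on each of which every function in the net oscillates by at most $\varepsilon$, and choose a point in each set. Let $Px$ be the function that is constant on these sets and agrees with $x$ at the chosen points. Then $P$ is linear of finite rank, $\|P\|\le1$, and $\|Px-x\|\le3\varepsilon$ on the image of $z$.

Use the model $\Delta^n=\{1\ge u_1\ge\dots\ge u_n\ge0\}$. For an integer $k\ge1$, the hyperplanes $ku_i\in\Z$ and $k(u_i-u_j)\in\Z$ cut $\Delta^n$ into simplices and induce the same subdivision on its faces. This is Freudenthal's subdivision \cite{F}. The vertices of each small simplex, in increasing coordinatewise order, form a path with one step of length $1/k$ in each coordinate direction.

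For each simplex $\varphi$ of $z$, let $\varphi_k$ agree with $P\varphi$ at these vertices and be affine on each small simplex. This operation commutes with passing to faces, so it turns $z$ into a cycle $z_k$. The partial derivatives of $\varphi_k$ are difference quotients of $P\varphi$ along the steps just described. They have norm at most $\Lambda$. By Rademacher's theorem in finite dimensions, they converge almost everywhere to the partial derivatives of $P\varphi$. Dominated convergence gives
\[
\lim_{k\to\infty}\Vol(\varphi_k)=\Vol(P\varphi)\le\Vol(\varphi).
\]

The homotopy $(1-s)\varphi(u)+s\varphi_k(u)$ has speed at most $3\varepsilon+\Lambda\sqrt n/k$ in $s$, and at most $\Lambda$ in each $u_j$. Its Jacobian is therefore at most $(n+1)!\,\Lambda^n(3\varepsilon+\Lambda\sqrt n/k)$. The usual triangulation of $[0,1]\times\Delta^n$ turns these homotopies into a chain with boundary $z-z_k$. For small $\varepsilon$ and then large $k$, we get $\Fill(z-z_k)\le\eta$ and $\Vol(z_k)\le\Vol(z)+\eta$. Finally, subdividing $z_k$ into its affine pieces costs nothing and gives $z'$.
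\end{proof}

\section{Remarks}

\noindent\textbf{The constant.}
By \eqref{L}, the proof gives $C_n=12n\bigl(12(n-1)C_{n-1}\bigr)^{(n-1)/n}$ for mass$*$. If $C_{n-1}\le(9(n-1))^{n-1}$, then
\[
C_n\le16n\,(9(n-1))^{n-1}\le8n\,(9n)^{n-1}.
\]
Hence $C_n\le(9n)^n\le27^n\,n!$ for all $n$. So the bound $27^n\,n!$ stated in \cite{W08} is also recovered. We have not tried to optimize the constant.

\medskip\noindent\textbf{Other spaces.}
The only property of $L^\infty(\Omega)$ that we used is the existence of the operators $P$ in (C). So the proof of Theorem~\ref{main} applies unchanged to every Banach space with the metric approximation property, including Euclidean and Hilbert spaces. It relies on the convexity of both sides of a cut, so, unlike the argument of \cite{W08}, it does not extend as it stands to ${\rm CAT}(0)$-spaces. For integral cycles in those spaces, see \cite{L} for the recent sharp inequality.

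\begin{thebibliography}{99}

\bibitem{AK} L.~Ambrosio and M.~G.~Katz, \emph{Flat currents modulo $p$ in metric spaces and filling radius inequalities}, Comment. Math. Helv. \textbf{86} (2011), 557--591.

\bibitem{AN} S.~Avvakumov and A.~Nabutovsky, \emph{Boxing inequalities in Banach spaces and Riemannian manifolds}, arXiv:2304.02709.

\bibitem{D} D.~Dotterrer, \emph{The filling problem in the cube}, arXiv:1202.5788.

\bibitem{ENRS} G.~Even, J.~Naor, S.~Rao and B.~Schieber, \emph{Divide-and-conquer approximation algorithms via spreading metrics}, J. ACM \textbf{47} (2000), 585--616.

\bibitem{FF} H.~Federer and W.~H.~Fleming, \emph{Normal and integral currents}, Ann. of Math. \textbf{72} (1960), 458--520.

\bibitem{F} H.~Freudenthal, \emph{Simplizialzerlegungen von beschr\"ankter Flachheit}, Ann. of Math. \textbf{43} (1942), 580--582.

\bibitem{Gr} M.~Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. \textbf{18} (1983), 1--147.

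\bibitem{H} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{K} B.~Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{121} (1994), 113--123.

\bibitem{LLNR} Y.~Liokumovich, B.~Lishak, A.~Nabutovsky and R.~Rotman, \emph{Filling metric spaces}, arXiv:1905.06522.

\bibitem{L} A.~Lytchak, \emph{Euclidean filling inequalities in CAT(0) spaces}, arXiv:2611.13159.

\bibitem{N} A.~Nabutovsky, \emph{Linear bounds for constants in Gromov's systolic inequality and related results}, Geom. Topol. \textbf{26} (2022), 3123--3142.

\bibitem{P} P.~Papasoglu, \emph{Uryson width and volume}, Geom. Funct. Anal. \textbf{30} (2020), 574--587.

\bibitem{S} P.~D.~Seymour, \emph{Packing directed circuits fractionally}, Combinatorica \textbf{15} (1995), 281--288.

\bibitem{W05} S.~Wenger, \emph{Isoperimetric inequalities of Euclidean type in metric spaces}, Geom. Funct. Anal. \textbf{15} (2005), 534--554.

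\bibitem{W08} S.~Wenger, \emph{A short proof of Gromov's filling inequality}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2937--2941.

\end{thebibliography}

\end{document}
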